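\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\Move}{\mathsf{Move}}

\begin{document}
\title{From Connectivity to Efficient Byzantine Communication:\\ Bounded-Degree Faults and Arbitrary Fault Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the total number of faults is bounded, Menger's theorem turns connectivity into communication: the sender uses disjoint paths and the receiver takes a majority. When only the \emph{degree} of the faulty set is bounded, a single matching can hit almost all the paths. For such faults, and for general fault families, it is known which networks allow reliable communication, but the protocols that attain this condition have exponential cost.

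We prove a substitute for Menger's theorem that holds for every fault family. Let $\cF$ be any collection of sets of vertices and edges of an $n$-vertex graph $G$, and suppose that $G$ stays connected after deleting any $C\log^2 n$ members of $\cF$. Then every two vertices are joined by a series--parallel threshold route of polynomial size that survives each member of $\cF$ not containing them. This gives perfectly reliable and perfectly private communication at polynomial cost. For bounded-degree faults the loss is only $O(\log n)$ and the route can be found in polynomial time. In particular, every network has a polynomial-time broadcast protocol against locally bounded Byzantine faults whose resilience is within a factor $O(\log n)$ of optimal. For edge faults, the adversary may even move in every round. We also show that for general families a logarithmic loss is necessary. The upper bound is a short entropy argument about cuts.
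\end{abstract}

\section{Introduction}
A main reason for keeping a network connected under faults is to communicate over it. In the classical model these two goals are essentially the same. If two vertices cannot be separated by $2f$ faults, Menger's theorem gives $2f+1$ disjoint paths between them, and a majority vote defeats any $f$ Byzantine faults \cite{Dolev82}. With $3f+1$ paths and secret sharing, a one-way transmission is also perfectly private \cite{DDWY93}.

Bodwin, Haeupler and Parter \cite{BHP24} studied sparsification under a much stronger adversary, who may fail any number of edges, provided that at most $f$ of them meet at each vertex. Parter and Tzalik \cite{PT24} determined the size of connectivity certificates in this model and extended the upper bound to vertex faults. Thus connectivity under bounded-degree faults is cheap to \emph{preserve}. This paper asks whether it is cheap to \emph{use}.

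Paths no longer suffice. Take $\ell$ layers of $d$ vertices each, with a complete bipartite graph between consecutive layers. This graph stays connected under all edge faults of degree less than $d/2$. Now fail a random perfect matching in every second bipartite graph. A given path from the first layer to the last survives with probability at most $(1-1/d)^{\lfloor\ell/2\rfloor}$. So for $\ell\gg d$, every collection of such paths is almost entirely corrupted by some fault set of degree one. Errors must be corrected along the way, and in a general graph it is not clear where this can be done. We study the question for arbitrary faults.

\begin{definition}[Fault Families]
A \emph{fault family} for $G=(V,E)$ is a collection $\cF$ of subsets of $V\cup E$ with $\emptyset\in\cF$. The graph is \emph{$(k,\cF)$-connected} if $G-(F_1\cup\dots\cup F_k)$ has at most one component for all $F_1,\dots,F_k\in\cF$.

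A set $F\subseteq V\cup E$ is \emph{$f$-local} if every $v\in V$ has at most $f$ neighbors $w$ with $w\in F$ or $vw\in F$.
\end{definition}

The $f$-local edge sets are the fault sets of \cite{BHP24}, and the $f$-local vertex sets are those of the locally bounded adversary of Koo \cite{Koo04} and Pelc and Peleg \cite{PP05}. Throughout, $G$ is simple and has $n\ge2$ vertices, the network is synchronous, and its topology is known. The adversary has unbounded computational power and fully controls the faulty vertices and edges. Logarithms are in base $2$.

\paragraph{Related Notion: Adversary Structures.}
General fault families were introduced in secure computation by Hirt and Maurer \cite{HM00}. In an incomplete network, transmission from $s$ to $t$ is possible exactly when no two fault sets together separate them \cite{KGSR02}; see \cite{DWB05} for one-way networks. Pagourtzis, Panagiotakos and Sakavalas \cite{PPS17} characterized broadcast in the same way, for general and for locally bounded adversaries. These protocols enumerate either the maximal fault sets or the paths of the network, so their cost is exponential already for bounded-degree faults.

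The standard efficient protocol for locally bounded faults is certified propagation \cite{Koo04,PP05}, in which a vertex accepts a value heard from the source or from $f+1$ neighbors. It is optimal when the topology is unknown \cite{PPS17}, but it can be polynomially far from optimal when the topology is known (see below). For complete networks, Fischer and Parter \cite{FP25} gave very fast protocols against mobile edge faults of bounded degree. To our knowledge, no polynomial protocol was known to come within a polylogarithmic factor of the optimal resilience on all graphs, either for $f$-local vertex faults or for $f$-local edge faults.

\subsection{Our Contribution}
We replace a system of disjoint paths by an object in which votes may be nested.

\smallskip\noindent\textbf{New: Threshold Routes.}

\begin{definition}[Routes]\label{def:route}
A \emph{$u$--$v$ route}, and whether it \emph{survives} a set $F\subseteq V\cup E$ (otherwise it \emph{fails}), are defined recursively.
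\begin{itemize}
\item A \emph{link} is a pair $(u,v)$ with $uv\in E$ or $u=v$. It survives if none of $u,v,uv$ is in $F$.
\item A \emph{series} is a $u$--$w$ route followed by a $w$--$v$ route. It survives if both do.
\item A \emph{bundle} is a list of $\rho\ge1$ routes from $u$ to $v$. It survives if fewer than $\rho/3$ of them fail.
\end{itemize}
The \emph{size} of a route is its number of links, counted with multiplicity.
\end{definition}

A surviving route carries a message with perfect reliability and privacy, using one field element per link (Lemma~\ref{lem:channel}). The vertices need to know the route, but nothing else about $\cF$. Our main result is that small routes always exist.

\begin{theorem}[Main Result]\label{thm:main}
For every $\delta>0$ there is $C$ such that the following holds. Let $G$ be $(k,\cF)$-connected, where $\cF$ is any fault family and $k\ge C\log^2n$. Then for all $s,t\in V$ there is an $s$--$t$ route of size
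\[O\big(n^{1+\delta}\log(2|\cF|)\big)=O(n^{3+\delta})\]
that survives every $F\in\cF$ with $s,t\notin F$.
\end{theorem}

Such a network can therefore emulate a complete network of secure channels with polynomial overhead. The theorem covers, for example, color faults and the mixed faults of \cite{PT24}, where the degree bound is imposed only at surviving vertices. For $f$-local faults we save a logarithm and construct the route efficiently. Below, $Z$ is the set of elements that are allowed to fail.

\begin{theorem}[Bounded-Degree Faults]\label{thm:local}
For every $\delta>0$ there is $C$ such that the following holds. Let $f\ge1$ and $Z\subseteq V\cup E$, and suppose that $G-F$ has at most one component for every $(Cf\log n)$-local $F\subseteq Z$. Given $s,t$, one can compute in expected polynomial time an $s$--$t$ route of size $O(fn^{2+\delta})$ which, with probability at least $1-2^{-n}$, survives all $f$-local $F\subseteq Z\setminus\{s,t\}$ simultaneously.
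\end{theorem}

Suppose that some protocol, of any cost, broadcasts from a nonfaulty source $s\notin Z$ against $f^*$-local subsets of $Z$. Then no such subset disconnects $G$. So Theorem~\ref{thm:local} gives a polynomial protocol for $f=\lfloor f^*/(C\log n)\rfloor$.

For comparison, take the incidence graph of a projective plane of order $q\ge16$. It has no $4$-cycle, so certified propagation gets stuck even for $f=1$. It is $(q+1)$-regular with second eigenvalue $\sqrt q$, so by the expander mixing lemma every subgraph of minimum degree at least $3(q+1)/4$ contains more than half of the vertices. Hence no $(q/4)$-local set disconnects it, and Theorem~\ref{thm:local} tolerates $f=\Omega(\sqrt n/\log n)$.

The same construction handles the mobile adversary of \cite{FP25} on general graphs.

\begin{theorem}[Mobile Faults]\label{thm:mobile}
There is $C$ such that the following holds. Suppose that $G-F$ is connected for every $(Cf\log n)$-local $F\subseteq E$. Then for all $s,t$ there is a deterministic protocol, with polynomially many rounds and $O(\log n)$-bit messages, that delivers a bit from $s$ to $t$ against an adversary who adaptively controls a new $f$-local edge set in every round.
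\end{theorem}

Finally, Theorem~\ref{thm:main} fails for $k\le(1-\delta)\log n$. It also fails, by a polynomial margin, if only $s$ and $t$ are assumed to be well connected.

\begin{theorem}[Lower Bound]\label{thm:lb}
Fix $\delta\in(0,1)$ and any encoding of deterministic protocols by bit strings. For infinitely many $n$, each of the following conditions is met by a graph $G$, vertices $s,t$ and a family $\cF$ of edge sets for which every protocol that reliably sends one bit from $s$ to $t$ has encoding length $2^{n^{\Omega(1)}}$.
\begin{enumerate}
\item[(a)] $G$ is $(k,\cF)$-connected for $k=\lfloor(1-\delta)\log n\rfloor$.
\item[(b)] No $k$ members of $\cF$ together separate $s$ from $t$, for some $k=\Omega(n^{1/4})$.
\end{enumerate}
\end{theorem}

In particular, these instances have no routes of polynomial size, and no protocols computed by circuits of polynomial size. Theorem~\ref{thm:lb} is not a lower bound on communication alone.

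\subsection{Our Approach}

\paragraph{The Amplification Method.}
Suppose that a \emph{random} route survives each fixed fault set with probability close to $1$. Then a bundle of $O(\log|\cF|)$ independent samples survives all of them. This use of majority follows Adleman \cite{Adleman78} and Valiant \cite{Valiant84}. Threshold formulas were used to compose protocols on complete networks in \cite{HM00,CDIKMRR13}. The difficulty in a general graph is that a vote can be taken only between two vertices that are already known to be joined by a good random route.

\paragraph{New: Growing Entropy across Cuts.}
At level $j$ we give each vertex $u$ a distribution $P_j(u)$ on vertices, and a random route from $u$ to a sample of $P_j(u)$. If $P_j(u)$ and $P_j(a)$ overlap, the routes from $u$ and from $a$ can be made to meet. This gives a random $u$--$a$ route with \emph{fixed} endpoints, whose error can be reduced by voting. Now consider the cut around the set of all such vertices $a$. By minimax, it has a random edge $(a,b)$ that every fault set rarely damages. We travel from $u$ to $a$ and cross to $b$. Since $P_j(b)$ is nearly disjoint from $P_j(u)$, mixing such distributions increases the entropy. Entropy is at most $\log n$, so there are only $O(\log n)$ levels.

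As in the size analysis of Parter and Tzalik \cite{PT24}, the graph is accessed only through its cuts, and the logarithm comes from doubling across a cut. The relation between entropy growth and the overlap of nearby distributions is familiar from the theory of random walks \cite{KV83,BDKY15}.

\paragraph{Computational Aspects.}
The fault family enters the construction only through the random edge of a \emph{given} cut. For $f$-local faults this is a linear program. We never have to search for a cut of minimum degree.

\section{Upper Bound for General Faults}

We first record how a route is used. The lemma applies the one-way scheme of \cite{DDWY93} recursively. Fix a finite field with more elements than any bundle has routes.

\begin{lemma}[Routes are Channels]\label{lem:channel}
A $u$--$v$ route defines a protocol for sending a field element $m$, with one field element per link and local computation polynomial in the size. If the route survives $F$, then $v$ receives $m$, and the distribution of the view of an adversary controlling $F$ does not depend on $m$. If privacy is not needed, a bit can be sent deterministically with one bit per link.
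\end{lemma}

\begin{proof}
The links are executed one at a time, from left to right. A link sends its message, and a series forwards it. In a bundle of $\rho$ routes, put $\tau=\lceil\rho/3\rceil-1$. The sender picks a random polynomial of degree at most $\tau$ with constant term $m$, and sends its values at $\rho$ distinct nonzero points along the $\rho$ routes. The receiver applies Reed--Solomon decoding for $\tau$ errors. Missing or undecodable messages are replaced by $0$. In a surviving bundle at most $\tau$ routes fail, and $\rho\ge3\tau+1$, so reliability follows by induction. For the deterministic version, send copies and take a majority.

We prove privacy by induction, for an adversary with an arbitrary fixed initial state. A surviving link reveals nothing, and for a series we apply the claim twice. The endpoints of a surviving bundle are nonfaulty. The at most $\tau$ values sent on its failing routes are uniform and independent of $m$; condition on them. A failing route uses only its own value and fresh randomness. By induction, the view on a surviving route does not depend on the value sent along it. Hence the whole view does not depend on $m$.
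\end{proof}

From now on we fix the target $t$. Following \cite{PT24}, a set $F$ \emph{damages} an edge if it contains the edge or one of its endpoints.

\begin{definition}[Exits]
$G$ has \emph{$\varepsilon$-exits} if for all $u$ and $S$ with $u\in S\subseteq V\setminus\{t\}$ there is a distribution $D(u,S)$ on the edges $(a,b)$ with $a\in S$, $b\notin S$, such that every $F\in\cF$ with $u,t\notin F$ damages the sampled edge with probability at most $\varepsilon$.
\end{definition}

\begin{lemma}\label{lem:exits}
A $(k,\cF)$-connected graph has $\varepsilon$-exits for $\varepsilon=(2\ln n)/k$.
\end{lemma}

\begin{proof}
Suppose that $D(u,S)$ does not exist. By the minimax theorem, there is a distribution on the sets $F\in\cF$ with $u,t\notin F$ that damages each edge leaving $S$ with probability more than $\varepsilon$. Take $k$ independent samples. A given edge leaving $S$ escapes all of them with probability at most $e^{-\varepsilon k}=n^{-2}$. So some $k$ sets together damage all these edges and separate $u$ from $t$, a contradiction.
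\end{proof}

Fix an integer $r\ge8$ and set
\[
\theta=\frac1{r^2},\qquad g=\log r-1,\qquad L=\Big\lceil\frac{\log n}{g-1}\Big\rceil,\qquad p=\frac1{128r^3}.
\]
Assume that $G$ has $\varepsilon$-exits with
\begin{equation}\label{eq:eps}
\varepsilon\le\frac1{512\,r^7L}.
\end{equation}
The \emph{overlap} of two distributions on $V$ is $\ov(P,Q)=\sum_y\min\{P(y),Q(y)\}$. We write $H$ for Shannon entropy.

\begin{lemma}[Mixing Gains Entropy]\label{lem:mix}
If $Q_1,\dots,Q_r$ have pairwise overlaps at most $\theta$, then
$H\big(\frac1r\sum_iQ_i\big)\ge g+\frac1r\sum_iH(Q_i)$.
\end{lemma}

\begin{proof}
Let $I$ be uniform in $\{1,\dots,r\}$ and let $Y\sim Q_I$. Then $H(Y)=\frac1r\sum_iH(Q_i)+\log r-H(I\mid Y)$. The maximum likelihood guess of $I$ from $Y$ errs with probability
\[
\frac1r\sum_y\Big(\sum_iQ_i(y)-\max_iQ_i(y)\Big)\le\frac1r\sum_{i<l}\ov(Q_i,Q_l)\le\frac1{2r}.
\]
By Fano's inequality, $H(I\mid Y)\le h(\frac1{2r})+\frac{\log r}{2r}\le h(\frac1{16})+\frac3{16}<1$, where $h$ is the binary entropy function.
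\end{proof}

We now define the distributions $P_j(u)$. Let $P_0(u)$ be the point mass at $u$. Given $P_j$, put
\[S_j(u)=\{a\in V:\ \ov(P_j(u),P_j(a))\ge\theta\},\]
so that $u\in S_j(u)$. Algorithm~\ref{alg:move} returns an index $i$, and we call $x_i$ the \emph{destination} of the move. Let $P_{j+1}(u)$ be the expectation of $P_j(z)$, where $z$ is the destination of $\Move_j(u)$.

\begin{algorithm}[ht]
\caption{$\Move_j(u)$}\label{alg:move}
\begin{algorithmic}[1]
\State $x_1\gets u$
\For{$i=1,\dots,r-1$}
 \State $S\gets S_j(x_1)\cup\dots\cup S_j(x_i)$
 \If{$t\in S$}
  \State $(a_{i+1},x_{i+1})\gets(t,t)$ and \Return $i+1$\label{line:stop}
 \EndIf
 \State Draw $(a_{i+1},x_{i+1})$ from $D(u,S)$\label{line:draw}
\EndFor
\State \Return a uniformly random index in $\{1,\dots,r\}$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[The Target is Reached]\label{lem:reach}
For every $u\in V$ we have $t\in S_L(u)$.
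\end{lemma}

\begin{proof}
A move from $t$ has destination $t$, so $P_j(t)$ is the point mass at $t$ for every $j$. Define the concave function
\[\Phi_j(P)=H(P)+jg\cdot P(t).\]
We claim that $\Phi_j(P_j(u))\ge jg$ for all $j$ and $u$. This is clear for $j=0$. For the inductive step, condition on all pairs $(a_i,x_i)$ in $\Move_j(u)$, and let $Q$ be the conditional expectation of $P_j(z)$. By concavity, it suffices to show that $\Phi_{j+1}(Q)\ge(j+1)g$.

If the move returns in line~\ref{line:stop}, then $Q$ is the point mass at $t$, and equality holds. Otherwise $Q=\frac1r\sum_iP_j(x_i)$, and $x_i\notin S_j(x_l)$ whenever $l<i$. By Lemma~\ref{lem:mix},
\[\Phi_{j+1}(Q)\ge\Phi_j(Q)\ge g+\frac1r\sum_i\Phi_j(P_j(x_i))\ge(j+1)g.\]
This proves the claim. Since $H\le\log n$, it follows that
\[\ov(P_L(u),P_L(t))=P_L(u)(t)\ge1-\frac{\log n}{Lg}\ge\frac1g\ge\theta.\qedhere\]
\end{proof}

Next we turn moves into routes. In a run of $\Move_j(u)$, the \emph{parent} of an index $i\ge2$ is the least $l<i$ with $a_i\in S_j(x_l)$. Follow the resulting tree from index $1$ to the returned index, and record each step from $l$ to $i$ as a \emph{hop} $(x_l,a_i,x_i)$. Pad this list to exactly $r$ hops with copies of $(z,z,z)$, where $z$ is the destination. In every hop $(x,a,x')$ we have $a\in S_j(x)$, and $(a,x')$ is a link.

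A \emph{$j$-walk} from $u$ runs $\Move_{j-1},\Move_{j-2},\dots,\Move_0$, the first from $u$ and each of the others from the preceding destination. By induction, its endpoint has distribution $P_j(u)$.

For $a\in S_j(u)$ we define a random $u$--$a$ route $R_j(u,a)$. For $j=0$ we have $a=u$, and the route is the link $(u,u)$. Let $j\ge1$. To \emph{realize} a $j$-walk, replace each hop $(x,a',x')$ of its move $\Move_{j-d}$, for $d=1,\dots,j$, by
\begin{center}
a bundle of $3d+1$ independent samples of $R_{j-d}(x,a')$, followed by the link $(a',x')$,
\end{center}
and put all these pieces in series. The route $R_j(u,a)$ is sampled as follows.
\begin{enumerate}
\item Pick $y\in V$ with probability $\min\{P_j(u)(y),P_j(a)(y)\}/\ov(P_j(u),P_j(a))$.
\item Sample a $j$-walk from $u$ and a $j$-walk from $a$, each conditioned on ending at $y$.
\item Realize both, and put the first in series with the reversal of the second.
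\end{enumerate}

To cover mobile faults as well, we analyze a slightly stronger adversary. The \emph{shape} of a route is its tree of series and bundle operations, and its \emph{positions} are the leaves. The shape of $R_j(u,a)$ depends only on $j$. A \emph{pattern} assigns a member of $\cF$ to each position, so that all assigned sets have the same vertex part $X\subseteq V$. Survival under a pattern is as in Definition~\ref{def:route}, except that each link is tested against the set at its position. An ordinary fault set is a constant pattern.

\begin{lemma}\label{lem:route}
Let $j\le L$ and $a\in S_j(u)$. Then $R_j(u,a)$ has size at most $(16r)^j$. Under any fixed pattern with $u,a,t\notin X$, it fails with probability at most $p$.
\end{lemma}

\begin{proof}
We use induction on $j$. Both claims are clear for $j=0$. With $B=16r$, the size at level $j\ge1$ is at most
\[
2r\sum_{d=1}^j\big((3d+1)B^{j-d}+1\big)\le10r\,B^j\sum_{d\ge1}dB^{-d}=\frac{10rB}{(B-1)^2}\,B^j\le B^j.
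\]

For the failure probability, first consider the realization of an \emph{unconditioned} $j$-walk from $u$, under the pattern on the first half of the shape. Each move has $r$ positions that hold the links of its hops. Call a move \emph{bad} if it starts outside $X$ and some edge drawn in line~\ref{line:draw} is damaged by one of the $r$ sets at these positions. By the definition of exits, each move is bad with probability at most $r^2\varepsilon$.

Condition on a walk with no bad move. An undamaged edge has both endpoints outside $X$, and $u,t\notin X$. Going through the moves in order, we see that all vertices of all hops lie outside $X$, and that the link of every hop survives. So the induction hypothesis applies to every route in every bundle. A bundle of $3d+1$ routes fails only if at least $d+1$ of them fail, which has probability at most $2^{3d+1}p^{d+1}=2p(8p)^d$. There are $r$ such bundles for each $d$. Altogether, the realized walk fails with probability at most
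\[
Lr^2\varepsilon+2rp\sum_{d\ge1}(8p)^d\le Lr^2\varepsilon+32rp^2.
\]

In $R_j(u,a)$, the midpoint $y$ is picked with probability at most $P_j(u)(y)/\theta$. Hence every walk from $u$ is at most $1/\theta=r^2$ times as likely as in the unconditioned experiment. The same argument applies to the walk from $a$, since reversing a route together with its pattern does not affect survival. By \eqref{eq:eps}, the route fails with probability at most
\[2r^2\big(Lr^2\varepsilon+32rp^2\big)=2Lr^4\varepsilon+64r^3p^2\le\frac p2+\frac p2.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:random}
For every $\delta>0$ there is $c>0$ such that the following holds. If $G$ has $(c/\log n)$-exits, then for every $s$ there is a random $s$--$t$ route $R$, of a fixed shape and of size $O(n^{1+\delta})$, with this property: for every $M\ge1$ and every pattern on $R$ with $s,t\notin X$, a bundle of $M$ independent samples of $R$, each tested against this pattern, fails with probability at most $2^{-M}$.
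\end{proposition}

\begin{proof}
Take $r=2^{2+\lceil6/\delta\rceil}$ and $c=1/(1024r^7)$. Then \eqref{eq:eps} holds, as $L\le2\log n$. By Lemma~\ref{lem:reach}, the route $R=R_L(s,t)$ is defined. By Lemma~\ref{lem:route}, its size is at most
\[(16r)^L\le16r\cdot n^{1+6/(\log r-2)}\le16r\cdot n^{1+\delta},\]
and the bundle fails with probability at most $2^Mp^{M/3}\le2^{-M}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $C=2/c$, Lemma~\ref{lem:exits} gives $(c/\log n)$-exits. Apply Proposition~\ref{prop:random} with $M=\lceil\log(2|\cF|)\rceil$. By a union bound, with probability at least $1/2$ the bundle survives every $F\in\cF$ with $s,t\notin F$. Finally, $\log|\cF|\le|V|+|E|\le n^2$.
\end{proof}

\section{Upper Bound for Bounded-Degree Faults}

For $f$-local faults, the sampling in Lemma~\ref{lem:exits} can be replaced by threshold rounding.

\begin{lemma}\label{lem:lp}
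Suppose that $G-F$ has at most one component for every $\Delta$-local $F\subseteq Z$. Then $G$ has $(6f/\Delta)$-exits for the family of $f$-local subsets of $Z$, and each $D(u,S)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Put $\varepsilon=6f/\Delta$. Let $K$ be the polytope of vectors $x\in[0,1]^{V\cup E}$ that vanish outside $Z\setminus\{u,t\}$ and satisfy
\[\sum_{w\in N(v)}(x_w+x_{vw})\le2f\qquad\text{for all }v\in V.\]
It contains the indicator of every $f$-local subset of $Z\setminus\{u,t\}$.

Suppose that some $x\in K$ has $x_a+x_b+x_{ab}>\varepsilon$ for every edge $(a,b)$ leaving $S$. Then $U=\{z:x_z>\varepsilon/3\}\subseteq Z\setminus\{u,t\}$ damages all these edges, so it separates $u$ from $t$. But $U$ is $\Delta$-local, since $2f/(\varepsilon/3)=\Delta$. This is a contradiction.

By linear programming duality, there is therefore a distribution on the edges leaving $S$ with $\mathbb E[x_a+x_b+x_{ab}]\le\varepsilon$ for all $x\in K$. It is found by solving a linear program of polynomial size, and we take it as $D(u,S)$.
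\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
There are at most $2^n n^{fn}$ sets that are $f$-local. Apply Lemma~\ref{lem:lp} and Proposition~\ref{prop:random}, with $\delta/2$ in place of $\delta$ and $M=2n+\lceil fn\log n\rceil$. This gives the claimed size, and a union bound gives the success probability.

It remains to bound the running time. Since $r$ is constant, a move has $n^{O(r)}$ possible outcomes. We list them with their probabilities and compute all $P_j(u)$ and $S_j(u)$ exactly, level by level. Only polynomially many linear programs are solved, and their coefficients do not involve the numbers $P_j(u)(y)$. If $N$ is the product of $r$ and all denominators in their solutions, then $N^{rL}$ is a common denominator for all the probabilities, and it has polynomially many bits.

A $j$-walk from $u$ conditioned on ending at $y$ is sampled one move at a time. By Bayes' rule, an outcome $\omega$ of the first move with destination $z$ has conditional probability $\Pr[\omega]\,P_{j-1}(z)(y)/P_j(u)(y)$. Thus each of the polynomially many random choices takes expected polynomial time.
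\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mobile}]
Let $\cF$ be the family of $3f$-local edge sets. Lemma~\ref{lem:lp} and Proposition~\ref{prop:random}, with $\delta=1$, give a random route with $T=O(n^2)$ positions. It has at most $2^{Tn^2}$ patterns. So for $M=Tn^2+1$ there are $M$ samples whose bundle survives under every pattern. Fix them.

Run the deterministic protocol of Lemma~\ref{lem:channel} on the $M$ samples in lockstep, in $T$ phases. In phase $i$, each sample executes the link at its $i$th position. So each vertex has to send each neighbor a vector of $M$ bits, with one slot per sample. It does this in $3M$ rounds, using a Reed--Solomon code of dimension $M$ and length $3M$ over a field of size $\Theta(M)$. The symbols have $O(\log n)$ bits, and the code corrects $M$ errors.

Let $F_i$ be the set of edges that the adversary controls in more than $M$ rounds of phase $i$. All other edges deliver their vectors correctly. At each vertex there are at most $3Mf$ pairs of a round of the phase and an incident edge controlled in that round, so $F_i$ is $3f$-local. Thus, whatever the adversary does, $(F_1,\dots,F_T)$ is a pattern, and the bundle survives it. By induction on the route, every surviving subroute delivers its bit correctly.
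\end{proof}

\section{Lower Bound for General Faults}

The proof is a counting argument, based on the following standard fact (cf.\ \cite{Dolev82,KGSR02}).

\begin{observation}\label{obs:cut}
If $A,B\subseteq E$ and $A\cup B$ separates $s$ from $t$, then no deterministic protocol sends a bit from $s$ to $t$ reliably both against $A$ and against $B$.
\end{observation}

\begin{proof}
Let $W$ be the component of $t$ in $G-(A\cup B)$. Consider two executions. In the first, $s$ holds $0$ and $A$ is faulty. In the second, $s$ holds $1$ and $B$ is faulty. On an edge entering $W$ that is faulty in only one execution, the adversary delivers what is sent in the other execution. On an edge that is faulty in both, it delivers a fixed message. By induction on the rounds, every vertex of $W$ has the same view in both executions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
In each case we construct $J=2^{n^{\Omega(1)}}\ge k$ pairs $(A_i^0,A_i^1)$ of edge sets with two properties. First, each union $A_i^0\cup A_i^1$ separates $s$ from $t$. Second, no $k$ of the sets with distinct indices $i$ together disconnect $G$, in case (a), or separate $s$ from $t$, in case (b).

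This suffices. For $\sigma\in\{0,1\}^J$, the family $\cF_\sigma=\{\emptyset,A_1^{\sigma_1},\dots,A_J^{\sigma_J}\}$ meets the required condition. By Observation~\ref{obs:cut}, no protocol is correct for two different families $\cF_\sigma$. There are fewer than $2^J$ strings of length less than $J$. So for some $\sigma$, every correct protocol has encoding length at least $J$.

(a) Let $G=K_{2,N}$, where $N=n-2$ and the small side is $\{s,t\}$. Put $J=\lfloor\frac13\exp(N/(k2^k))\rfloor$. Independently for each $i$, split the edges at $t$ uniformly at random into $A_i^0$ and $A_i^1$. A given choice of $k$ sets with distinct indices disconnects $G$ only if it covers all edges at $t$. This has probability $(1-2^{-k})^N\le\exp(-N/2^k)$. There are at most $(2J)^k<\exp(N/2^k)$ choices, so the required pairs exist.

(b) Let $G$ consist of $N$ internally disjoint $s$--$t$ chains, each made of $N$ diamonds in series. A diamond is a pair of paths of length two with common ends, which we call its upper and lower paths. Thus $n=\Theta(N^2)$. Put $k=\lfloor\sqrt N\rfloor$ and $J=\lfloor2^{N/(2k)}\rfloor$. For each $i$, choose a uniformly random diamond in every chain, with all choices independent. Let $A_i^0$ consist of the upper edges of the chosen diamonds, and $A_i^1$ of their lower edges. Sets with $k$ distinct indices can cut a chain only if two of these indices chose the same diamond in it. This has probability at most $\binom k2/N\le1/2$, so it happens in all chains with probability at most $2^{-N}$. There are at most $J^k<2^N$ sets of $k$ indices, so the required pairs exist.
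\end{proof}

\paragraph{A Remark on Secure Computation.}
In the setting of Theorem~\ref{thm:main}, suppose also that no $k$ members of $\cF$ cover $V$. The argument of Lemma~\ref{lem:exits} then gives a distribution $\pi$ on $V$ with $\pi(F\cap V)\le1/4$ for all $F\in\cF$. Let each vertex $v$ play $1+\lfloor13n\pi(v)\rfloor$ virtual parties. There are between $13n$ and $14n$ parties, and at most $n+13n/4<13n/3$ of them are faulty. Ben-Or, Goldwasser and Wigderson \cite{BGW88} evaluate any circuit with perfect security and polynomial overhead, given secure pairwise channels and fewer than a third faulty parties. Our routes supply the channels, so their protocol runs on $G$ against $\cF$ at polynomial cost.

\paragraph{Open Ends.}
Our protocols do not reach the exact feasibility threshold. For general families, the connectivity needed for routes of polynomial size lies between $\Omega(\log n)$ and $O(\log^2n)$. For bounded-degree faults we do not know whether the factor $\log n$ can be replaced by a constant, and we have not optimized the constants, which are large. It is also open whether polynomial \emph{communication}, with unrestricted local computation, is possible in every $(2,\cF)$-connected graph. Finally, our round complexity is polynomial in $n$, and it would be interesting to bound it in terms of the diameter of the surviving graph.

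\end{document}
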